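# Exact nucleation times of kinetic Ising ferromagnets on the body-centered cubic lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low temperature relaxation time of the Ising ferromagnet on the body-centered cubic lattice is derived rigorously, for the Glauber dynamic and for its modification with factorized rates. The barrier is obtained in closed form at every field. The amplitude is shown to exist at every field, and is evaluated at weak fields inside each regime. The critical droplet is a nearly regular rhombic dodecahedron carrying a planar nucleus, and its shape runs through a cycle of five types as the field decreases. The derivation rests on an exact solution of the edge-isoperimetric problem of this lattice for every cluster size.

## I. Introduction

A ferromagnet magnetized against an external field $h$ relaxes once a large enough droplet of reversed spins has formed. At low temperature the waiting time has the form $Ae^{\beta\Gamma}$. The barrier $\Gamma$ requires the least surface that a droplet of given size can have. The amplitude $A$ requires in addition a count of the droplets that cross the barrier.

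Grynberg and Stinchcombe [1] obtained both parameters from the gap of the evolution operator, numerically and by a dominant-term analysis. They treated the first few field regimes of the square, triangular and honeycomb lattices, and proposed three-dimensional lattices as an extension. Results covering weak fields exist for the square [2–4], honeycomb [5], simple cubic [3,6,7] and hypercubic [8] lattices; see the reviews [9,10]. Park *et al.* [11] showed on the square lattice that factorized rates change $\Gamma$ itself.

The three-dimensional results rely on knowing the droplets of minimal surface in $\mathbb Z^3$. For the body-centered cubic (bcc) lattice, the general theory of Cayley graphs gives the minimal surface and optimal shape only asymptotically [12]. This is not enough here, since one broken bond changes the lifetime by a factor $e^{2\beta J}$. Nor can one assume that optimal droplets grow into one another, as this fails on some lattices [13]. We know of no exact bcc solution of either the geometric or the kinetic problem, and we solve both below.

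Several tools are borrowed. Our rearrangement is related to the compressions of Ref. [14], and our peeling induction to Harborth's on the triangular lattice [15]. The network method and the descent argument of Sec. V A follow Refs. [3,6,9].

Section II defines the dynamics and Sec. III states the results. Section IV treats the geometry of droplets, Sec. V derives the relaxation times, and Sec. VI concludes.

## II. Dynamics and operators

We represent bcc sites by $x\in\mathbb Z^4$ modulo $(1,1,1,1)$, with eight neighbors $x\pm e_i$. The point symmetries are generated by the coordinate permutations and $x\to-x$. The system $\Lambda$ has period $L$ and $N=L^3$ sites. We fix $L$ large enough, depending on $h/J$, that all droplets considered can be unrolled onto the infinite lattice. Then we let $\beta\to\infty$.

A configuration is the set $X$ of up spins, and $\Phi(X)$ is half the number of bonds leaving it. For a droplet, $\Phi$ counts *runs*, the maximal strings of consecutive sites on the lines $x+\mathbb Ze_i$. The Hamiltonian $-J\sum ss'-h\sum s$, measured from the all-down state $\emptyset$, is

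$$E(X)=2h\,\varepsilon(X),\qquad \varepsilon(X)=\lambda\Phi(X)-|X|,\qquad \lambda=2J/h .$$

*a. Rates.* If a flip changes the bond and field energies by $\Delta E_J$ and $\Delta E_h$, the Glauber (G) and modified Glauber (MG) rates are

$$W_G=\frac1{1+e^{\beta(\Delta E_J+\Delta E_h)}},\qquad W_{MG}=\frac1{(1+e^{\beta\Delta E_J})(1+e^{\beta\Delta E_h})}.$$

An *edge* joins a lower end $X$ to an upper end $Y=X\cup\{x\}$. Its conductance $\kappa=e^{-\beta E(X)}W(X\to Y)$ is asymptotic to $1$ or $\frac12$ times $e^{-\beta H}$, with *height*

$$H_G=2h\max\{\varepsilon(X),\varepsilon(Y)\},\qquad H_{MG}=2h\max\{\varepsilon(X),\varepsilon(Y)+1\}.\tag{1}$$

*b. The gap as a resistance.* Let $\pi$ be the Gibbs measure and $\mathcal D(f)=\sum\kappa\,[f(X)-f(Y)]^2$, summed over edges. The inverse gap of the evolution operator is

$$\tau=\max_f\ \sum_X e^{-\beta E(X)}[f(X)-\pi(f)]^2\big/\mathcal D(f).$$

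Normalize $f(\Lambda)=0$. The numerator then lies between $\pi(\Lambda)\sum e^{-\beta E}f^2$ and $\sum e^{-\beta E}f^2$. Since $\mathcal R(X)=\max_f f(X)^2/\mathcal D(f)$ is the effective resistance from $X$ to $\Lambda$,

$$\pi(\Lambda)\,\mathcal R(\emptyset)\le\tau\le\sum_Xe^{-\beta E(X)}\mathcal R(X).\tag{2}$$

## III. Exact results

For integers $w\ge0$ define

$$p_w=\Big\lfloor\frac{w^2+3}{12}\Big\rfloor+\mathbf 1_{w\equiv6\ (\mathrm{mod}\ 12)},\qquad \sigma_w=p_w-p_{w-1},\qquad V_w=\sum_{v=1}^w\Big\lfloor\frac{\sigma_v^2}4\Big\rfloor .$$

The increments are

$$(\sigma_{12k+1},\dots,\sigma_{12k+12})=2k+(0,0,1,0,1,2,0,1,2,1,2,2).\tag{3}$$

Set $M(p_w+r)=V_w+\lfloor r^2/4\rfloor$ for $0\le r\le\sigma_{w+1}$, and $M=0$ at negative arguments.

**Theorem 1.** Every finite set of bcc sites satisfies $|X|\le M(\Phi(X))$. The least value of $\Phi$ on $n$ sites is

$$\Phi_n=p_w+\big\lceil2\sqrt{n-V_w}\,\big\rceil,\qquad V_w<n\le V_{w+1},$$

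and it is attained along a nested sequence $X_1\subset X_2\subset\cdots$.

Thus $n$ sites span at most $4n-\Phi_n$ bonds. The sequence $\Phi_n$ begins $4,7,10,12,14,16,18,19$.

**Theorem 2.** For MG with any $h>0$, and for G with $0<h<8J$,

$$\tau=\frac{A+o(1)}{N}\,e^{\beta\Gamma},\qquad \Gamma_G=2hg,\qquad\Gamma_{MG}=2hg+2h,$$

with $0<A<\infty$. Let $\ell=\lceil\lambda\rceil$. Then

$$2hg=\begin{cases}16J-2h,&h\ge6J,\\ 40J-6h,&4J\le h\le6J,\\ 4J(p_w+2\ell)-2h\,[V_w+\ell(\ell-1)+1],&h\le4J.\end{cases}\tag{4}$$

In the last case choose $k\ge1$ with $k/2\le\lambda\le(k+1)/2$ and read $w$ from the table. Each regime begins where the preceding one ends, the first at $\lambda=k/2$.

| upper end of $\lambda$ | $w$ | $p_w$ | $V_w$ | $\mu$ | $a\times b$ |
|---|---|---|---|---|---|
| $\frac{k(2k+1)}{4k+1}$ | $12k+2$ | $12k^2+4k$ | $2k^2(2k+1)$ | 24 | $k\times(k+1)$ |
| $\frac{k(k+1)}{2k+1}$ | $12k+4$ | $12k^2+8k+1$ | $k(2k+1)^2$ | 48 | $k\times(k+1)$ |
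| $\frac{3k^2+3k+1}{6k+3}$ | $12k+5$ | $12k^2+10k+2$ | $k(4k^2+5k+2)$ | 12 | $(k+1)\times(k+1)$ |
| $\frac{(k+1)(2k+1)}{4k+3}$ | $12k+8$ | $12k^2+16k+5$ | $(k+1)(2k+1)^2$ | 24 | $(k+1)\times(k+1)$ |
| $\frac{k+1}2$ | $12k+10$ | $12k^2+20k+8$ | $2(k+1)^2(2k+1)$ | 48 | $(k+1)\times(k+1)$ |

**Theorem 3.** There is a constant $k_0$ such that, for $k\ge k_0$ and $\lambda$ strictly inside a regime,

$$A_G=\frac{3}{4(2\ell-1)\,\nu},\qquad A_{MG}=\frac1{4\ell\,\nu},\qquad \nu=\mu\,(a-\ell+1)(b-\ell+1).\tag{5}$$

The first two lines of Eq. (4) agree with the strong field formulas of Ref. [1], evaluated at coordination number 8 and ring size 4. Beyond these, the row $k=1$ gives $\Gamma_G=72J-14h$, $92J-20h$, $104J-24h$, $140J-38h$ and $168J-50h$, with breaks at $h/J=\frac{10}3,3,\frac{18}7,\frac73$.

## IV. Droplet geometry

### A. Dodecahedra

Each plane $x_i-x_j=\text{const}$ is a square lattice spanned by the other two directions. For a set $Q$ in such a plane, let $\varphi(Q)$ count its runs within the plane. Then $\varphi(Q)\ge\lceil2\sqrt{|Q|}\rceil$, with equality along the usual nested sequence of near-squares.

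The *face* $ij$ of $X$ is its slice with largest $x_i-x_j$. Deleting a face $Q$ lowers $\Phi$ by at least $\varphi(Q)$, because runs crossing the plane are only shortened or removed.

A *dodecahedron* is a set $P=\{x:x_i-x_j\le c_{ij}\text{ for all } i\ne j\}$. We take each bound to be attained, so $c_{ij}\le c_{im}+c_{mj}$. Deleting the slices of $X$ outside $P$ one at a time gives

$$\Phi(X)\ge\Phi(X\cap P)+\big\lceil2\sqrt{|X\setminus P|}\,\big\rceil .\tag{6}$$

The *widths* of $P$ are $\omega_{ij}=c_{ij}+c_{ji}+1$, and their sum is its *total width*.

The projection of $P$ along $e_l$ is the hexagon $H_l$ of the triangular lattice defined by the constraints on the other three indices $i,j,m$. Its side $ij$ has

$$s_{ij}^m=c_{im}+c_{mj}-c_{ij}+1\tag{7}$$

sites. Let $\omega,\omega',\omega''$ be its widths and $y_l$ their sum. Let $t_l$ be the circulation of $c_{ij}-c_{ji}$ around the triangle $ijm$. Subtracting two corner triangles from a parallelogram gives

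$$4|H_l|=2(\omega\omega'+\omega'\omega''+\omega''\omega)-\omega^2-\omega'^2-\omega''^2+1-t_l^2\le\tfrac13(y_l^2+3).\tag{8}$$

For the three complementary pairs $\{12,34\},\{13,24\},\{14,23\}$, let $b_\alpha$ and $d_\alpha$ be the sum and difference of the two widths. If $P$ has total width $w$, summing Eq. (8) yields

$$\Phi(P)=\frac{w^2}{12}+1-\frac\Omega4,\qquad \Omega=2\sum_\alpha\Big(b_\alpha-\frac w3\Big)^2+\sum_\alpha d_\alpha^2+\sum_l t_l^2 .\tag{9}$$

The face $ij$ of $P$ is a rectangle with the two sides (7), possibly cut at two corners. Raising $c_{ij}$ by one adds a *next layer*, each site of which has two neighbors in $P$.

Call $P$ *nearly regular* if $c_{ij}=k+O(1)$ after a translation. Its faces and next layers then have sides $k+O(1)$ and lose only $O(1)$ sites to the cuts. Every line meeting it contains at least $k-O(1)$ of its sites.

*The nested sequence.* Let $P_{12k+6}$ have all $c_{ij}=k$. Raise the bounds by one in the order

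$$12,\ 13,\ 14;\quad 23,\ 24,\ 21;\quad 34,\ 31,\ 32;\quad 41,\ 42,\ 43$$

to obtain $P_{12k+7},\dots,P_{12k+18}$.

When $c_{ij}$ is raised, the new sites have $x_j=0$, $x_i=c_{ij}+1$, and $c_{ij}+1-c_{im}\le x_m\le c_{mj}$ for the other two indices $m$. The remaining constraints hold automatically, because $x_m\ge0$ and each row of $c$ other than row $i$ is constant. The layers are therefore full rectangles, with sides $k$ plus

$$(0,0),(0,1),(1,1),(0,1),(1,1),(1,1),(1,1),(1,1),(1,2),(1,1),(1,2),(2,2).$$

Comparison with Eq. (3) shows that $|P_w|=V_w$.

For $w\ge11$ and a subset $Q$ of the last layer of $P_w$, counting runs gives

$$\Phi(P_{w-1}\cup Q)\le\Phi(P_w)-\sigma_w+\varphi(Q).$$

Equation (9) gives $\Phi(P_{12k+6})=p_{12k+6}$. Descending from there, and filling each layer by nested near-squares, we obtain nested sets with $\Phi(X_n)\le\Phi_n$ for $n\ge3$. The sets $X_1$ and $X_2=P_{10}$ are a site and a bond.

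### B. Minimal surface

It remains to prove $|X|\le M(\Phi(X))$. Put $u=x_1-x_2$ and $v=x_3-x_4$. Fixing both gives a *column* parallel to a cube axis. Let $f(u,v)$ count the sites of $X$ in it.

Two adjacent columns span a zigzag path, and every bond lies in exactly one zigzag. If the columns hold $a$ and $b$ sites, at least $2\psi(a,b)$ bonds of the zigzag leave $X$. Here $\psi(a,b)=\max(|a-b|,1)$, except that $\psi(0,0)=0$. We use two properties of $\psi$.

(i) If a finitely supported sequence has $j$ terms at least $m\ge1$, then $\sum_u\psi(a_u,a_{u+1})\ge2m+j-1$. Indeed, the two tails beyond these terms contribute at least $m$ each. The pair following each of the first $j-1$ terms contributes at least one.

(ii) Sorting two sequences decreasingly does not increase $\sum_u\psi(a_u,b_u)$. This follows from

$$\psi(a,b)=a+b-\#\{(s,t):1\le s\le a,\ 1\le t\le b,\ |s-t|=1\text{ or }s=t=1\},$$

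since sorting maximizes every overlap $\#\{u:a_u\ge s,\ b_u\ge t\}$.

Let $R_v$ be the value of $\varphi$ on the slice $v$, and let $G(j,v)$ be the $j$th largest value of $f(\cdot,v)$. Put $C_j=\sum_v\psi(G(j,v),G(j,v+1))$. By (ii), $\sum R_v+\sum C_j\le\Phi(X)$. By (i),

$$G(j,v)\le\Big\lfloor\frac{R_v+1-j}2\Big\rfloor_+,\qquad i\text{th largest value of }G(j,\cdot)\le\Big\lfloor\frac{C_j+1-i}2\Big\rfloor_+ .\tag{10}$$

Relabel the $R_v$ decreasingly. Any array obeying Eq. (10) has sum at most $|F|=\sum_{i,j\ge1}F_{ij}$, where

$$F_{ij}=\big\lfloor\tfrac12\min(R_i+1-j,\ C_j+1-i)\big\rfloor_+ .$$

Theorem 1 therefore follows from the next lemma.

**Lemma 1.** For finitely supported sequences of nonnegative integers, $|F|\le M(\Phi)$, where $\Phi=\sum R_i+\sum C_j$.

*Proof.* We use induction on $\Phi$. Among sequences of total at most $\Phi$, maximize $|F|$. Subject to this, minimize $\sum iR_i+\sum jC_j$. We may assume that the total is $\Phi$.

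*a. Normal form.* The sequence $R$ has three properties, and so has $C$.

- It is minimal for $F$: $R_i=\max\{2F_{ij}+j-1:F_{ij}>0\}$, or zero for an empty row.
- It is nonincreasing, since exchanging $R_i<R_{i+1}$ cannot lower $|F|$.
- It satisfies $R_{i+2}\le(R_i-2)_+$.

For the last property, note that $F_{ij}$ counts the integers $t\le\min(R_i+i,C_j+j)$ with $t-i-j$ odd and positive. If $R_i\ge2$ and $R_{i+2}>R_i-2$, exchange the values of $R_i+i$ and $R_{i+2}+i+2$. This keeps the total, and every $t$ lost in row $i+2$ is gained in row $i$, contradicting our choice.

Hence $F$ is nonincreasing in both indices, and a positive entry drops by at least one when an index increases by two. In particular $R_i=\max(2F_{i1},2F_{i2}+1)$ on nonempty rows.

Such arrays with sum at least $1,2,3$ need totals at least $4,7,10$. This settles $\Phi\le9$, so let $\Phi\ge10$.

If $F_{i1}\ge F_{i2}+2$, lowering $R_i$ by two lowers $|F|$ by only one. Then $|F|\le M(\Phi-2)+1\le M(\Phi)$, the last step holding because $\sigma_w\ge2$ for $w\ge11$. We may thus assume that $F_{i1}-F_{i2}$ and $F_{1j}-F_{2j}$ always lie in $\{0,1\}$. On nonempty rows and columns this gives

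$$R_i=F_{i1}+F_{i2}+1,\qquad C_j=F_{1j}+F_{2j}+1.$$

Let $I$ and $I'$ count the nonempty rows and columns. If either equals one, then $|F|\le2$. So let $I,I'\ge2$, and put

$$K=F_{11}+F_{12}+F_{21}+F_{22},\qquad w=K+4+I+I' .$$

*b. Peeling.* Delete the first two rows and columns. This removes $\sum_{i\le I}(R_i-1)+\sum_{j\le I'}(C_j-1)-K=\Phi-w+4$ from $|F|$. The remaining array is generated by $(R_{i+2}-2)_+$ and $(C_{j+2}-2)_+$, whose total is $\Phi-2w+12$. By induction,

$$|F|\le M(\Phi-2w+12)+\Phi-w+4 .\tag{11}$$

*c. The bound $\Phi\le p_w$.* Put $\delta=R_1-R_2-1$ and $\delta'=C_1-C_2-1$. Both lie in $\{-1,0,1\}$, and $\delta+\delta'=2(F_{11}-F_{22}-1)$. From $R_1+R_2=K+2$ and $R_{i+2}\le R_i-2$,

$$2\sum R_i\le I(K+4-I)+\delta\,\mathbf 1_{I\text{ odd}} .$$

Adding the same bound for $C$ gives

$$\Phi\le\frac{w^2}{12}-\frac{(w-3I-3I')^2}{12}-\frac{(I-I')^2}4+\frac{\delta\mathbf 1_{I\text{ odd}}+\delta'\mathbf 1_{I'\text{ odd}}}2 .$$

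This is at most $(w^2+3)/12$ unless $I=I'$ is odd and $\delta=\delta'=1$. In that case $K=4F_{12}$, so $w-6I$ is a multiple of four. If it is nonzero, then $\Phi<w^2/12$. If it is zero, then $w\equiv6\pmod{12}$ and $\Phi\le w^2/12+1$. Thus $\Phi\le p_w$ in all cases.

*d. Closing the induction.* The right side of Eq. (11) decreases with $w$. We may therefore replace $w$ by the least index with $\Phi\le p_w$. For $\Phi=10,11,12$ this gives $|F|\le3,3,4$, as required.

Otherwise $w\ge13$ and $\Phi=p_{w-1}+r$ with $1\le r\le\sigma_w$. Induction on $v$, using $\sigma_{v+12}=\sigma_v+2$, gives

$$p_{v+12}=p_v+2v+12,\qquad V_{v+12}=V_v+p_{v+12}-v-8 .$$

Hence $\Phi-2w+12=p_{w-13}+r-2$, and Eq. (11) becomes

$$|F|\le V_{w-1}+\lfloor(r-2)^2/4\rfloor+r-1=M(\Phi).\qquad\square$$

### C. Extremal droplets

The amplitudes require the equality cases. Here and in Sec. V B, $k$ is large and the implied constants are absolute.

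**Lemma 2.** Let $w=12k+O(1)$, and let $r=0$ or $r=k+O(1)$. Suppose $\Phi(S)=p_w+r$ and $|S|=V_w+\lfloor r^2/4\rfloor$. Then $S=P\cup Q$, where $P$ is a nearly regular dodecahedron of total width $w$ with $\Phi(P)=p_w$. The set $Q$ is a $\lfloor r/2\rfloor\times\lceil r/2\rceil$ rectangle in a next layer of $P$.

*Proof.* Write $\Phi=\Phi(S)$ and $\Delta(y)=M(\Phi)-M(\Phi-y)$. By Theorem 1, a deletion that lowers $\Phi$ by at least $y$ removes at least $\Delta(y)$ sites. Note that $\Delta(1)\ge k/2-O(1)$. Also $S$ is connected, since separate components could be moved into contact.

*a. Slices.* Fix a nonempty slice $v$. Lower $R_v$ by one, and lower by one each entry $G(j,v)>0$ with $2G(j,v)+j-1=R_v$. Equation (10) still holds, so by Lemma 1 there are at least $\Delta(1)\ge2$ such entries. One of them has $j\ge2$. Call its value $m$.

Equality then holds in (i) and on every zigzag of the slice. The $j$ selected columns are consecutive, and each zigzag between them is occupied in a single interval. In the tails, each site has both inward neighbors occupied. Thus the slice is connected.

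Applying (i) to its bounding rectangle shows that the two sides sum to at least $2m+j-1=R_v$. So each row and column of this rectangle contains exactly one run.

By symmetry this holds for all six families of planes. Consequently every line meets $S$ in an interval, and $\Phi=\sum_l|D_l|$, where $D_l$ is the projection of $S$ along $e_l$. Since slices are connected, each $D_l$ also meets every line of the triangular lattice in an interval.

*b. Widths.* Let $P$ be the smallest dodecahedron containing $S$. Passing to $S\cap(S+e_l)$ removes $|D_l|$ sites. It also removes at least one run in each of the $y_l$ occupied planes parallel to $e_l$. With Eq. (8),

$$\Delta(y_l)\le|D_l|\le(y_l^2+3)/12 .\tag{12}$$

For $x=O(k)$, the function $M(p_w+x)-kx/2$ equals, up to $O(k)$, a constant plus the periodic extension of $(x-k)^2/4$ from $[0,2k]$. Therefore

$$\Delta(y)\ge\tfrac12ky-\tfrac14\operatorname{dist}(y,2k\mathbb Z)^2-O(k),\qquad0\le y\le7k .\tag{13}$$

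For $y\le6k$ this exceeds $y^2/12$ by at least $y(6k-y)/30-O(k)$. Bounded $y_l$ is excluded by the size of $\Delta(1)$. So Eq. (12) forces $y_l\ge6k-O(1)$ and $|D_l|\ge3k^2-O(k)$.

As $\sum|D_l|=12k^2+O(k)$, each $|D_l|$ is $3k^2+O(k)$. Equations (12) and (13) now give $y_l=6k+O(1)$.

*c. Faces.* A face $Q$ with $\varphi(Q)=y$ satisfies $\Delta(y)\le|Q|\le y^2/4$. Up to $O(1)$, the difference $\Delta(y)-y^2/4$ equals $y(r-y)/2$ for $y<r$, and $(y-r)(\sigma_w-y)/2$ for $r<y<\sigma_w$. So every face has $\varphi=r$ or $\varphi\ge\sigma_w$.

Suppose first that all twelve have $\varphi\ge\sigma_w=2k-O(1)$. The value of $\varphi$ on the face $ij$ is the total size of its two projections. These lie in hexagon sides of lengths $s_{ij}^m$ and $s_{ij}^{m'}$. All 24 sides together have length $\sum_l(y_l+3)=24k+O(1)$. It follows that

$$s_{ij}^m+s_{ij}^{m'}=2k+O(1)\quad\text{for all }ij,\tag{14}$$

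and that $D_l$ misses only $O(1)$ boundary sites of $H_l$.

The linear map in Eq. (14) acts on the symmetric part of $c$ as the adjacency matrix of the octahedron minus two, which is invertible. It sends an antisymmetric $c$ to $\rho_i-\rho_j-4c_{ij}$, where $\rho_i=\sum_mc_{im}$. Its kernel thus consists of translations, and $P$ is nearly regular.

Every line through a site of $H_l\setminus D_l$ has a missing endpoint, so there are only $O(1)$ such sites. Hence $\Phi(P)=p_w+r+t$, where $t=O(1)$ counts the lines that meet $P$ and miss $S$. By Eq. (9), $r=0$ and $P$ has total width $w$.

If $t>0$, then $|P|\ge V_w+k-O(1)$, whereas $M(p_w+t)=V_w+O(1)$. Thus $t=0$, and Theorem 1 gives $P=S$.

Suppose instead that a face $Q$ has $\varphi(Q)=r>0$. Then $\Phi(S\setminus Q)\le p_w$ and $|S\setminus Q|\ge V_w$, so equality holds in both. The case $r=0$ applies to $S\setminus Q$, and $Q$ is the stated rectangle. Since $Q$ creates no runs crossing its plane, it lies in a next layer. $\square$

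## V. Low temperature analysis

### A. Barriers

The least reduced energy of $n$ sites is

$$e(n)=\lambda\Phi_n-n=\varepsilon_w+\eta(n-V_w),\qquad V_w<n\le V_{w+1},$$

where $\varepsilon_w=\lambda p_w-V_w$ and $\eta(m)=\lambda\lceil2\sqrt m\rceil-m$. Let $g=\max_{n\ge1}e(n)$, attained at $n^*$.

*a. Evaluation of $g$.* The increments of $\Phi_n$ are $3,3$ and then at most $2$. For $\lambda\le\frac12$ the maximum is therefore at $n=1$ or $n=3$, which gives the first two lines of Eq. (4).

For $\lambda>\frac12$, the function $\eta$ is maximal at $m^*=\ell(\ell-1)+1$, uniquely so if $\lambda$ is not an integer. The steps $\varepsilon_w-\varepsilon_{w-1}=\lambda\sigma_w-\lfloor\sigma_w^2/4\rfloor$ are nonnegative up to $w=14$, and the last of these is positive. Group the later steps into the blocks

$$12k+\{3,4\},\quad12k+\{5\},\quad12k+\{6,7,8\},\quad12k+\{9,10\},\quad12k+\{11,\dots,14\}.$$

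By Eq. (3), their ratios $\Delta V/\Delta p$ are the entries in the first column of the table, and these increase strictly. An initial part of a block has ratio at least that of the whole block. So inside each regime $\varepsilon_w$ has its unique maximum at the tabulated $w$.

Since $2\ell\le k+2\le\sigma_{w+1}$, the next layer can hold $m^*$ sites. Thus $g=\varepsilon_w+\eta(m^*)$, which is the last line of Eq. (4). Regime boundaries follow by continuity.

*b. No other well is as deep.* Let $h<8J$, and let $n_0\ge2$ be the first index with $e(n_0)\le0$. Put $\delta=\min_{1\le n<n_0}e(n)>0$.

Given $Y\ne\emptyset,\Lambda$, position the nested sequence so that $X_1\subset Y$ and $X_2\not\subset Y$. For $2\le n\le n_0$, the set $Y\cap X_n$ has between $1$ and $n_0-1$ sites. Submodularity of $\Phi$ then gives

$$\varepsilon(Y\cup X_n)\le\varepsilon(Y)+e(n)-\varepsilon(Y\cap X_n)\le\varepsilon(Y)+e(n)-\delta .$$

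The energy has decreased at $n=n_0$. Repeating the step yields an increasing path from $Y$ to $\Lambda$ whose heights (1) are at most $E(Y)+\Gamma-2h\delta$.

For MG with $h\ge8J$, add neighboring sites one at a time instead. Each addition lowers the energy and has height at most $E(Y)+12J$, while $\Gamma=16J$.

In either case $\pi(\Lambda)\to1$, and the terms $X\ne\emptyset$ in Eq. (2) are $o(e^{\beta\Gamma})$.

*c. The resistance.* Every edge from size $n^*-1$ to size $n^*$ has height at least $\Gamma$. The nested sequence, continued by the path just described, joins $\emptyset$ to $\Lambda$ with heights at most $\Gamma$.

So $e^{-\beta\Gamma}\mathcal R(\emptyset)$ converges to a finite positive limit. It is the resistance of the network in which edges lower than $\Gamma$ are contracted and higher ones deleted. Equation (2) gives $\tau\sim\mathcal R(\emptyset)$, which proves Theorem 2.

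### B. Amplitudes

Let $k$ be large and $\lambda$ interior to a regime. Write $V=V_w$, $n^*=V+m^*$ and $\Phi^*=p_w+2\ell$. We use repeatedly that $\eta(m)\ge2\lambda-1>1$ for $1\le m\le m^*$.

Call an edge *admissible* if its upper end has $\varepsilon\le g$ and its lower end has $\varepsilon\le g+1$. For either dynamic this includes all edges of height at most $\Gamma$. Since $\lambda>\ell-1$, an end of an admissible edge has $\Phi=\Phi^*$ if its size lies in $[n^*,V+\ell^2)$. The same holds for an upper end of size $V+\ell^2$.

A *gate* is an admissible edge $(S,Y)$ with $|S|=n^*-1$ and $\Phi(S)=\Phi^*-1$. On any other admissible edge between these sizes, the lower end has $\Phi=\Phi^*$ and $\varepsilon=g+1$, so no admissible edge leads down from it. Every admissible path from $\Lambda$ to $\emptyset$ therefore uses a gate. Let $\mathcal C(Y)$ be the set reached from $Y$ by admissible edges other than gates.

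By Lemma 2, $S=P\cup Q$ with $Q$ an $(\ell-1)\times\ell$ rectangle in a next layer $P'\setminus P$. The site added in $Y$ has three neighbors in $S$, so it lies in this layer next to $Q$. Let $\bar Q$ be the part of the layer inside the smallest rectangle containing $Q$ and this site.

Put $s=\varphi(P'\setminus P)$. Since $|P'|=V+s^2/4-O(1)$, Theorem 1 gives $s\le\sigma_{w+1}$. There are three cases.

*Case (a): $\bar Q$ is not a full $\ell\times\ell$ square.* Then $|\bar Q|<\ell^2$. A flip that preserves $\Phi$ requires four occupied neighbors, and no site outside $P\cup\bar Q$ has four neighbors in it. So $\mathcal C(Y)$ consists of subsets of $P\cup\bar Q$.

*Case (b): $s<\sigma_{w+1}$.* By the table, $\lambda s'>\lfloor s'^2/4\rfloor$ for $1\le s'\le s$. Hence $e(n)>\varepsilon_w$ for $V<n\le|P'|$.

For $X\in\mathcal C(Y)$ put $Z=X\cap P'$ and $m=|X\setminus P'|$. We claim that either $m=0$, or $m<m^*$ and $|Z|>n^*$. Equation (6) gives $\varepsilon(X)\ge\varepsilon(Z)+\eta(m)$, and this excludes each way of first violating the claim:

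- Reaching $m=m^*$ produces an upper end with $\varepsilon>\varepsilon_w+\eta(m^*)=g$.
- Reaching $|Z|=n^*$ with $m>0$ gives $\varepsilon>g+1$.
- Adding an outside site to a subset of $P'$ of size at most $n^*$ raises $\Phi$ by at least two, and again gives $\varepsilon>g+1$.

Thus $\Lambda\notin\mathcal C(Y)$ in cases (a) and (b).

*Case (c): $\bar Q$ is a full square and $s=\sigma_{w+1}$.* We call these gates *open*. Here $P'$ has total width $w+1$ and $\Phi(P')=p_{w+1}$, so Eq. (9) fixes $\Omega$.

A dodecahedron is determined up to translation by its widths and circulations. The suitably oriented $t_l$ sum to zero, and $t_l$ has the parity of the number of even widths of $H_l$. Also $d_\alpha\equiv b_\alpha\pmod 2$. These conditions leave the following solutions.

- For $w+1\equiv6\pmod{12}$, $\Omega=0$ and $P'$ is regular.
- For $w+1\equiv3\pmod6$, $\Omega=3$. The $b_\alpha$ are equal and odd, $d_\alpha=\pm1$ and $t_l=0$. The three even widths must share an index, leaving 4 solutions.
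- For $w+1\equiv5\pmod6$, $\Omega=13/3$. Five widths are equal and the sixth is smaller by one. Two prescribed $t_l$ equal $1$ and $-1$ in either order, leaving 12 solutions.

In each case the solutions are the symmetry images of $P_{w+1}$. Equation (7) identifies its faces with $\varphi=\sigma_{w+1}$:

| $w+1$ | images | faces | $\mu$ |
|---|---|---|---|
| $12k+3$ | 4 | $ij$ with $i,j\ne4$ | 24 |
| $12k+5$ | 12 | $41,42,13,23$ | 48 |
| $12k+6$ | 1 | all twelve | 12 |
| $12k+9$ | 4 | $1j$ and $j1$ | 24 |
| $12k+11$ | 12 | $23,24,31,41$; also $12$ | 48 |

All listed faces are full $a\times b$ rectangles. Apart from the face $12$ in the last row, those in one row are equivalent under permutations and inversion, combined with translations. They give $\mu N$ pairs $(P,P')$, each an image of $(P_w,P_{w+1})$. Call their open gates *regular* and the other open gates *exceptional*.

For any open gate, completing $\bar Q$, growing it through near-squares and continuing as in Sec. V A joins $Y$ to $\Lambda$. For a regular gate, the reverse construction also joins $S$ to $\emptyset$. Uniqueness of $n^*$ puts all these edges below $\Gamma$, except for the edge leaving $Y$ under G.

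**Lemma 3.** Every admissible path from $\Lambda$ to $\emptyset$ uses a regular gate.

*Proof.* The first gate on the path is open, so only $w=12k+10$ needs attention. The exceptional gates belong to the images of the dodecahedron $\tilde P$ with $c_{13}=c_{14}=c_{23}=c_{24}=k+1$ and all other bounds $k$. Its columns have heights $2k+2-|u|-|v|$ for $|u|,|v|\le k$.

Put $n_1=V-(k+1)^2+m^*$. We first show that any $Z\subset\tilde P$ with $n_1$ sites has $\varepsilon(Z)>g$.

Such a set misses fewer than $(k+1)^2$ sites of $\tilde P$. So it meets all $2k+1$ slices $v$, and meets all $2k+1$ columns in at least one slice. Subtract one from each positive entry of its array $G$, and two from each positive $R_v$ and $C_j$. Equation (10) persists, and Lemma 1 gives

$$n_1\le M\big(\Phi(Z)-4(2k+1)\big)+(2k+1)^2 .$$

Now $p_w-4(2k+1)=p_{12k+6}$ and $V-(2k+1)^2=V_{12k+6}$. The inequality therefore forces $\Phi(Z)\ge\Phi^*-2k-2$. Hence $\varepsilon(Z)\ge g+(k+1)(k+1-2\lambda)>g$.

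Suppose the path descends through a gate with $P=\tilde P$. Until the next gate it has fewer than $n^*$ sites. By Eq. (6) and the bound just proved, $|X\cap\tilde P|$ cannot fall below $n_1$. Nor can $|X\setminus\tilde P|$ reach $m^*$, because the formula for $e$ gives $e(n)>\varepsilon_w$ for $n_1\le n<V$.

So the path cannot reach $\emptyset$ before the next gate, and the lower end of that gate contains $\tilde P$. A nearly regular dodecahedron has faces larger than $\ell^2$, so $\tilde P$ avoids the plane of the small rectangle. The gate again has $P=\tilde P$.

Suppose next that the path ascends through a gate with $P=\tilde P$, and consider the following gate.

- In case (a), its dodecahedron lies in $\tilde P\cup\bar Q$, and equals $\tilde P$ for the same reason.
- In case (b), its dodecahedron lies in $P'$ and has total width $w$. It is thus $P'$ minus a face with $\varphi=s$. By Eq. (7), $s=2k$ and all faces of $P'$ except the added layer have $\varphi\ge2k+2$. We obtain $\tilde P$ again.
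- In case (c), the following gate is also open, hence regular or exceptional.

A path that avoids regular gates therefore uses only gates attached to images of $\tilde P$, and never reaches $\emptyset$. $\square$

There are $N\nu$ sets $P\cup\bar Q$ belonging to regular gates. Each gives $4\ell$ gates, by choosing a boundary row of the square and one site of that row. Let $\mathcal U$ be the set reached from $\Lambda$ by admissible edges other than regular gates. By Lemma 3 it contains the upper end of every regular gate, but neither their lower ends nor $\emptyset$.

*Modified Glauber dynamics.* Each regular gate has conductance $(1+o(1))e^{-\beta\Gamma}$ and is joined to $\emptyset$ and $\Lambda$ by lower edges. The gates in parallel give

$$\mathcal R(\emptyset)^{-1}\ge(4\ell N\nu-o(1))\,e^{-\beta\Gamma}.$$

The test function equal to $0$ on $\mathcal U$ and $1$ elsewhere gives the matching upper bound.

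*Glauber dynamics.* The upper end $Y$ of a regular gate has exactly one downward edge and $d$ upward edges of height $\Gamma$. Here $d=1$ if the added site ends its row, and $d=2$ otherwise. In series these contribute $d/(1+d)$, so one row contributes

$$2\cdot\tfrac12+(\ell-2)\cdot\tfrac23=\tfrac13(2\ell-1),$$

the factor known from the square lattice [4,9]. The same test function, with its value at each such $Y$ changed to $1/(1+d)$, gives the matching upper bound. Thus $\mathcal R(\emptyset)^{-1}\sim\frac43(2\ell-1)N\nu\,e^{-\beta\Gamma}$.

Together with $\tau\sim\mathcal R(\emptyset)$, these two results prove Theorem 3.

## VI. Conclusions

The nucleation barrier of the bcc ferromagnet has been obtained exactly at every field, for both dynamics. It is piecewise linear in $h$, with five types of critical droplet in each interval $k/2<2J/h<(k+1)/2$. At weak fields,

$$\Gamma_G=\frac{256J^3}{h^2}+\frac{8J^2}{h}+O(J),$$

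where the second term is the cost of the planar nucleus. The factorized rates add exactly $2h$ to the barrier. At weak fields they also multiply the amplitude by $(2\ell-1)/(3\ell)$.

The amplitude is not simply a count of the droplets of critical energy. Some of them lead into dead ends or traps. In the fifth regime, others lead to the stable phase but carry no current from the metastable one.

We have not computed the threshold $k_0$. For $k<k_0$, and on regime boundaries, the amplitude is shown to exist but is not evaluated. The face-centered cubic lattice, whose limiting droplet shape is known [16], is a natural next case.
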